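# The tacnode-to-Pearcey transition: multi-time expansion, arbitrary asymmetry, and the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geudens and Zhang proved that the symmetric one-time tacnode kernel converges to the Pearcey kernel. We prove a complete asymptotic expansion for the multi-time tacnode kernel, uniformly in the curvature ratio $\lambda\in(0,\infty)$, and find the exact order of convergence in total variation. As the interaction parameter $\sigma$ tends to $-\infty$, the Pearcey limit holds if and only if $\lambda\sigma^4\to\infty$. At the threshold the limit is an Airy wanderer kernel with an essential singularity.

## 1. Results

### 1.1 The kernels

Put $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ for $t>0$ and $p_t=0$ for $t\le0$. Let $\mathrm{Ai}^{(\tau)}(x)=e^{2\tau^3/3+\tau x}\mathrm{Ai}(x+\tau^2)$. For $\lambda>0$ and $\sigma\in\mathbb R$ set
$$\alpha=(1+\lambda^{-1/2})^{1/3},\qquad s=\frac{(1+\sqrt\lambda)\sigma}{\alpha},\qquad \kappa=\frac{\sqrt\lambda-1}{\sqrt\lambda+1}.$$
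Let $H$ be the operator on $L^2(0,\infty)$ with kernel $\mathrm{Ai}(y+y'+s)$, and let
$$f_{\tau,\xi}(y)=\begin{pmatrix}\mathrm{Ai}^{(\tau)}(\sigma+\xi+\alpha y)\\ \lambda^{1/6}\mathrm{Ai}^{(\lambda^{1/3}\tau)}\big(\lambda^{1/6}(\sqrt\lambda\,\sigma-\xi+\alpha y)\big)\end{pmatrix}.$$
The tacnode process is the determinantal process with extended kernel
$$\mathcal L^{\lambda,\sigma}(\tau_1,\xi_1;\tau_2,\xi_2)=-p_{\tau_2-\tau_1}(\xi_2-\xi_1)+\alpha\Big\langle f_{-\tau_1,\xi_1},\begin{pmatrix}1&H\\H&1\end{pmatrix}^{-1}f_{\tau_2,\xi_2}\Big\rangle .\tag{1.1}$$
This is the kernel of Ferrari and Vető [FV, Theorem 1.1], in the form given in the proof of their Proposition 1.2. The symmetric case is $\lambda=1$.

Let $X$ consist of the rays from $\pm e^{i\pi/4}\infty$ to $0$ and from $0$ to $\pm e^{-i\pi/4}\infty$. Orient $i\mathbb R$ upwards. Put $\Theta_j(u)=-u^4/4+\rho_ju^2/2-\eta_ju$ and
$$\mathcal I[Q]=\frac1{(2\pi i)^2}\int_Xdu\int_{i\mathbb R}dv\;Q(u,v)\,e^{\Theta_2(v)-\Theta_1(u)} .$$
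The extended Pearcey kernel [TW], normalized as in [LW2], is
$$K^{\rm P}(\rho_1,\eta_1;\rho_2,\eta_2)=-p_{(\rho_2-\rho_1)/2}(\eta_2-\eta_1)+\mathcal I\big[(v-u)^{-1}\big].$$

### 1.2 Previous results

Geudens and Zhang [GZ, Theorem 2.3] proved the Pearcey limit for $\lambda=1$ at a single time. They used a $4\times4$ Riemann–Hilbert form of the kernel, which Delvaux [De] identified with the Airy resolvent form. Their theorem states no rate.

Bertola and Cafasso [BC] deduced convergence of one-time gap probabilities and checked a symmetric two-time example numerically. Girotti [Gi] proved the different transition to the Airy process. To my knowledge, [GZ] has remained the strongest theorem on the Pearcey transition. Its companion theorem for the two-matrix kernel is not considered here.

### 1.3 New results

Let $\sigma<0$, and let $b\in(-1,1)$ be the unique solution of $(3b-b^3)/2=\kappa$. Then
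$$1\pm\kappa=\tfrac12(1\pm b)^2(2\mp b).\tag{1.2}$$
Define
$$R=\sqrt{-2s},\qquad L=\frac R{\sqrt{1-b^2}},\qquad N=\frac{L^3(1-b^2)^2}4=\frac{R^3\sqrt{1-b^2}}{4},$$
$$\varepsilon=N^{-1/4},\qquad \Lambda=L\varepsilon,\qquad z_0=Lb.$$
The large parameter is $N$. By (1.2), with absolute implied constants,
$$N\asymp(\lambda\sigma^4)^{3/8}\quad(\lambda\le1),\qquad N\asymp\lambda^{5/8}|\sigma|^{3/2}\quad(\lambda\ge1).\tag{1.3}$$

Introduce coordinates $(t_j,x_j)$ and polynomials $P_j$ by
$$\tau_j=\alpha^2t_j,\qquad \sigma+\xi_j=\alpha(x_j+s/2),\qquad P_j(z)=\kappa z^3/6+t_jz^2-x_jz .$$
The cusp is at $t_c=N/L^2$, $x_c=sb^3/2$. We scale around it by
$$t_j=t_c+\frac{\rho_j}{2\Lambda^2},\qquad x_j=x_c+2z_0(t_j-t_c)+\frac{\eta_j}\Lambda .\tag{1.4}$$
The rescaled tacnode process has correlation kernel
$$\widehat K(\rho_1,\eta_1;\rho_2,\eta_2)=\frac\alpha\Lambda\,e^{P_1(z_0)-P_2(z_0)}\,\mathcal L^{\lambda,\sigma}(\tau_1,\xi_1;\tau_2,\xi_2).$$

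**Theorem 1 (complete expansion).** There are polynomials $Q_k(u,v)$ of degree less than $5k$, whose coefficients are bounded functions of $b$, such that for every $n\ge1$
$$\widehat K=K^{\rm P}+\sum_{k=1}^{n-1}\varepsilon^k\,\mathcal I[Q_k]+O(\varepsilon^n)\qquad\text{as }N\to\infty .$$
The estimate is uniform for $\lambda\in(0,\infty)$ and for $(\rho_1,\eta_1,\rho_2,\eta_2)$ in compact subsets of $\mathbb R^4$. The first two polynomials are
$$Q_1=\frac b4\,\frac{v^5-u^5}{v-u},$$
$$Q_2=\frac{b^2}{32}\frac{(v^5-u^5)^2}{v-u}+\frac{1-7b^2}{24}\,\frac{v^6-u^6}{v-u}-\frac{1-b^2}8(v-u).$$
If $\lambda=1$, then $Q_k=0$ for all odd $k$.

**Corollary 2 (exact rate).** Fix finitely many times $\rho$ and a bounded open interval of positions $\eta$. Let $d_{\rm TV}$ be the total variation distance between the rescaled tacnode process and the Pearcey process, both restricted to this set. For large $N$, uniformly in $\lambda$,
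$$d_{\rm TV}\le C\big(|b|N^{-1/4}+N^{-1/2}\big).$$
If the set contains $(0,0)$, the reverse inequality holds with another positive constant.

For the threshold regime, let $c\ge0$ and $F_j(z)=z^3/3+\tau_jz^2-\xi_jz+c/z$. Define two contours:

- $\mathcal V$ is the upward wedge $3+e^{\pm i\pi/3}\mathbb R_+$ together with the clockwise circle $|v|=2$.
- $\mathcal U$ is the upward wedge $-3+e^{\pm2i\pi/3}\mathbb R_+$ together with the counterclockwise circle $|u|=1$.

Put
$$W_c(\tau_1,\xi_1;\tau_2,\xi_2)=-p_{\tau_2-\tau_1}(\xi_2-\xi_1)+\frac1{(2\pi i)^2}\int_{\mathcal U}du\int_{\mathcal V}dv\,\frac{e^{F_2(v)-F_1(u)}}{v-u}.$$
For $c=0$ the circles contribute nothing, and $W_0$ is the extended Airy kernel in parabolic coordinates. In general, $W_c$ is a form of the Airy wanderer kernel of Borodin–Péché [BP] and Dimitrov [Di] whose only nonzero parameter is $c^-=c$. The proofs do not use this last identification.

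**Theorem 3 (crossover).** If $\lambda\to0$, $\sigma\le0$ and $\sqrt\lambda\,\sigma^2/4\to c\in[0,\infty)$, then locally uniformly
$$\mathcal L^{\lambda,\sigma}(\tau_1,\xi_1-\sigma;\tau_2,\xi_2-\sigma)\to W_c(\tau_1,\xi_1;\tau_2,\xi_2).$$

**Theorem 4 (sharp threshold).** For any sequence $(\lambda,\sigma)$ with $\sigma\to-\infty$, the following are equivalent:

1. $\lambda\sigma^4\to\infty$.
2. $\widehat K\to K^{\rm P}$ locally uniformly.
3. The density $\widehat K(0,\eta;0,\eta)$ converges to $K^{\rm P}(0,\eta;0,\eta)$ locally uniformly.

The cusp at negative time is covered too, since (1.1) is invariant under $(\tau_1,\xi_1;\tau_2,\xi_2)\mapsto(-\tau_2,\xi_2;-\tau_1,\xi_1)$.

For $\lambda=1$, (1.4) reads $\tau=\sqrt{|\sigma|/2}+\rho\,|2^7\sigma|^{-1/4}$ and $\xi=\eta\,|8\sigma|^{-1/8}$. This is the scaling tested numerically in [BC]. In terms of the parameter $a$ of [GZ], one has $N\sim4|a|^3$, so the rate is $|a|^{-3/2}$.

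The proof starts from a double contour integral of the type found by Liechty and Wang [LW1, Theorem 1.8]. The main new ingredient is Lemma 7, which gives explicit global descent contours with bounds independent of $\lambda$.

## 2. A double contour integral

Let $\theta(z)=z^3/3-sz$, and let $\sigma_1,\sigma_3$ denote the Pauli matrices. Let $\Gamma_R\subset\{\operatorname{Re}z>0\}$ be a simple contour that ends in rays of directions $e^{\pm i\pi/3}$. Put $\Gamma_L=-\Gamma_R$ and $\Gamma=\Gamma_L\cup\Gamma_R$. Both contours are oriented upwards, with the $+$ side on the left.

We use the following known fact ([FIKN, Chapter 11]; [CK, §4.1], after rotation and conjugation by $\sigma_3$). For every real $s$ there is a unique $2\times 2$ matrix $Y$, analytic off $\Gamma$ with continuous boundary values, such that
$$Y_+=Y_-\begin{pmatrix}1&0\\e^{\theta}&1\end{pmatrix}\text{ on }\Gamma_R,\qquad Y_+=Y_-\begin{pmatrix}1&-e^{-\theta}\\0&1\end{pmatrix}\text{ on }\Gamma_L,$$
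and $Y=I+O(1/z)$ at infinity. This estimate is uniform for bounded $s$, and $\det Y=1$. This is the Riemann–Hilbert problem for the Hastings–McLeod solution of Painlevé II.

The matrix $\Psi=Ye^{-\theta\sigma_3/2}$ has constant jumps. Hence there are entire vector functions $\psi_1,\psi_2$ such that, with $\chi=\psi_1-\psi_2$,
$$\Psi=(\psi_1,-\chi),\qquad \Psi=(\psi_1,\psi_2),\qquad \Psi=(\chi,\psi_2)\tag{2.1}$$
in the left, middle and right regions respectively. Uniqueness gives $\psi_1(-z)=\sigma_1\psi_2(z)$ and $\psi_j(\bar z)=\overline{\psi_j(z)}$. Put $\Phi=\psi_1$ on $\Gamma_L$ and $\Phi=-\psi_2$ on $\Gamma_R$.

**Lemma 5.** We have
$$\alpha\mathcal L^{\lambda,\sigma}=-p_{t_2-t_1}(x_2-x_1)+\frac1{(2\pi i)^2}\int_\Gamma du\int_\Gamma dv\;e^{P_2(v)-P_1(u)}\frac{\det(\Phi(v),\Phi(u))}{v-u}.\tag{2.2}$$

*Proof.* We give a direct derivation, to fix the normalization. Write $\int_R$ and $\int_L$ for integrals over $\Gamma_R$ and $\Gamma_L$ against $dz/2\pi i$. From $\mathrm{Ai}^{(\tau)}(x)=\int_Re^{z^3/3+\tau z^2-xz}$ we get
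$$\alpha f_{\tau_2,\xi_2}(y)=\begin{pmatrix}\int_Re^{\theta/2+P_2-yz}\\ \int_Le^{-\theta/2+P_2+yz}\end{pmatrix},\qquad \alpha f_{-\tau_1,\xi_1}(y)=\begin{pmatrix}\int_Le^{-\theta/2-P_1+yz}\\ \int_Re^{\theta/2-P_1-yz}\end{pmatrix}.$$
All integrands decay superexponentially, since $|\kappa|<1$.

Define the row vector $k=e^{P_2}(e^{\theta/2},0)$ on $\Gamma_R$ and $k=e^{P_2}(0,e^{-\theta/2})$ on $\Gamma_L$. Then $kY_+^{-1}=e^{P_2}(-\Phi_2,\Phi_1)$. Set
$$(M_1,M_2)(z)=\Big(\frac1{2\pi i}\int_\Gamma\frac{k(v)Y_+(v)^{-1}}{v-z}\,dv\Big)Y(z).\tag{2.3}$$
This vector vanishes at infinity. The function $M_1$ jumps only on $\Gamma_R$, and $M_2$ only on $\Gamma_L$. Their additive jumps are
$$d_1=e^\theta M_2+e^{\theta/2+P_2},\qquad d_2=-e^{-\theta}M_1+e^{-\theta/2+P_2}.$$
So $M_j$ is the Cauchy transform of $d_j$. The functions $\phi_1(y)=\int_Rd_1e^{-yz}$ and $\phi_2(y)=\int_Ld_2e^{yz}$ therefore satisfy
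$$\int_0^\infty e^{yz}\phi_1\,dy=M_1(z)\quad(\operatorname{Re}z<0),\qquad \int_0^\infty e^{-yz}\phi_2\,dy=-M_2(z)\quad(\operatorname{Re}z>0).$$

Since $\mathrm{Ai}(y+s)=\int_Re^{\theta-yz}=\int_Le^{-\theta+yz}$, it follows that
$$H\phi_2=-\int_Re^{\theta-yz}M_2,\qquad H\phi_1=\int_Le^{-\theta+yz}M_1.$$
Thus $(\phi_1+H\phi_2,\ H\phi_1+\phi_2)^T=\alpha f_{\tau_2,\xi_2}$. The last term of (1.1), multiplied by $\alpha$, is then
$$\int_Le^{-\theta/2-P_1}M_1-\int_Re^{\theta/2-P_1}M_2 .$$
Inserting (2.3) gives (2.2). ∎

The function $\det(\psi_j(v),\psi_j(u))/(v-u)$ is entire. So the four contours in (2.2) may be deformed separately, subject to decay at infinity, provided the contour carrying $\psi_1$ in one variable stays to the left of the contour carrying $\psi_2$ in the other.

## 3. Estimates for the Painlevé II problem

Put $y=z/R$ and $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. With principal branches, define
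$$h(z)=\tfrac16(z^2+R^2)^{3/2},\qquad \Omega(y)=\exp\big((\tfrac12\arctan y-\tfrac\pi4)J\big),\qquad m=1+|1+y^2|^{-1/4}.$$
Let $\psi=\psi_1$ for $\operatorname{Re}z<0$ and $\psi=\psi_2$ for $\operatorname{Re}z\ge0$. On the imaginary axis we use boundary values from the right. Set $B=(\chi e^{h},\psi e^{-h})$, so that $\det B=1$.

**Lemma 6.**

(a) For large $R$ and all $z\neq\pm iR$, we have $\|B(z)\|\le Cm$.

(b) There are matrices $E_j(y)$, independent of $R$, analytic and bounded on $\{|y-i|\ge\frac12,\ |y+i|\ge\frac12\}$, such that for every $n$
$$B(z)=\Big(I+\sum_{j=1}^{n-1}R^{-3j}E_j(y)+O(R^{-3n})\Big)\Omega(y),$$
uniformly on the part of this set where $|\arg(1+y^2)|\le\pi/3$.

(c) Uniformly for $s\le0$ and $|z|\ge C(1+R)$, with $\Gamma$ following the rays $\arg z=\pm\pi/3,\pm2\pi/3$ there,
$$Y(z)=\Big(I+O\Big(\frac{1+R}{|z|}\Big)\Big)\exp\Big(-\frac{s^2}{4z}\big(1+O(R^2/|z|^2)\big)\sigma_3\Big).$$

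*Proof.* This is the classical steepest descent analysis of Deift and Zhou [DZ].

Deform $\Gamma_L$ and $\Gamma_R$ so that both follow $[-iR,iR]$ and continue along the four arcs $\arg(z^2+R^2)=\pm2\pi/3$. On these arcs $h<0$. Let $g=\pm h$ for $\pm\operatorname{Re}z>0$. Then $g$ is analytic off the segment, and for $|z|\ge 2R$
$$g-\theta/2=\frac{s^2}{4z}\big(1+O(R^2/|z|^2)\big).\tag{3.1}$$
The matrix $T=\Psi e^{g\sigma_3}$ tends to $I$ at infinity. Its jumps on the right arcs, the left arcs and the segment are respectively
$$\begin{pmatrix}1&0\\e^{2h}&1\end{pmatrix},\qquad\begin{pmatrix}1&-e^{2h}\\0&1\end{pmatrix},\qquad\begin{pmatrix}e^{-2h}&-1\\1&0\end{pmatrix}.$$

The outer parametrix is $\exp(-\frac12\arctan(1/y)J)$. It has jump $J$ on the segment, and equals $\Omega$ on the right half-plane and $\Omega J$ on the left.

In the disc $|y-i|<\frac14$, put $Z=4^{-2/3}(z^2+R^2)$, so that $\frac23Z^{3/2}=h$. Define
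$$A_1(Z)=e^{-i\pi/3}\mathrm{Ai}(e^{2\pi i/3}Z),\qquad A_2(Z)=-e^{i\pi/3}\mathrm{Ai}(e^{-2\pi i/3}Z),$$
so that $A_1-A_2=\mathrm{Ai}$. The local parametrix is obtained by replacing $\psi_j$ in the definition of $T$ by
$$\Omega\, C_0^{-1}Z^{\sigma_3/4}\begin{pmatrix}A_j(Z)\\A_j'(Z)\end{pmatrix},\qquad C_0=\frac1{2\sqrt\pi}\begin{pmatrix}1&-i\\-1&-i\end{pmatrix}.$$
Both $\Omega$ and $Z^{-\sigma_3/4}C_0$ are multiplied on the right by $J$ when $z$ crosses their cut from left to right. So the prefactor $\Omega C_0^{-1}Z^{\sigma_3/4}$ is analytic, with a removable singularity at $iR$, and it is $O(R^{1/2})$. The parametrix has exactly the jumps of $T$. The Airy expansions match it to the outer parametrix on the circle, with a complete series in $R^{-3}$. Near $y=-i$ we use the complex conjugate construction.

Let $E$ be $T$ times the inverse of the parametrix. Its jumps are $I+O(R^{-3})$ on the two circles, with complete expansions. Elsewhere they differ from $I$ by $O(e^{-\delta R^3(1+|y|^3)})$, for some $\delta>0$. Small-norm theory [DKMVZ, §7] gives $E=I+O(R^{-3}/(1+|y|))$ uniformly, with a complete expansion whose coefficients are analytic off the circles.

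By (2.1), $B=T$ in the right region and $B=TJ^{-1}$ in the left. This proves (b).

In the middle regions, $B$ is $T$ times a matrix with entries among $0,\pm1,\pm e^{2h}$, and $\operatorname{Re}h\le0$ there. Since $\|\Omega\|\le Cm$, this proves (a) outside the discs. Inside them, (a) follows from the Airy asymptotics when $|Z|\ge1$, and from $R^{1/2}\le Cm$ when $|Z|\le1$.

For large $R$, (c) follows from (3.1) and $T=I+O(R/|z|)$. Moving the arcs to the rays introduces only factors $I+O(e^{-|z|^3/4})$. For bounded $R$, (c) follows from $Y=I+O(1/z)$. ∎

## 4. The phase and its descent contours

Let $P_c(z)=\kappa z^3/6+t_cz^2-x_cz$. At $z_0$ we have
$$h'=\tfrac12L^2b,\qquad h''=\tfrac12L(1+b^2),\qquad h'''=\kappa,$$
and these equal the corresponding derivatives of $P_c$. Define $G$ by
$$N\,G(w)=(h-P_c)(z_0+Lw)-(h-P_c)(z_0).$$
Put $S=(1+2bw+w^2)^{1/2}$, so that $h=L^3S^3/6$. The branch points $w_\pm=-b\pm i\sqrt{1-b^2}$ lie on the unit circle. Since $h^{(4)}=\frac32R^4(z^2+R^2)^{-5/2}$, we get
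$$G^{(4)}=6S^{-5},\qquad G(w)=\frac{w^4}4-\frac b4w^5+\frac{7b^2-1}{24}w^6+\cdots.\tag{4.1}$$
In particular $G$ depends only on $b$. It is analytic and bounded on $|w|\le\frac12$, uniformly in $b$.

Let $X_b$ be the curve
$$w=r\Big(1\pm i\,\frac{1+br}{\sqrt{1-r^2}}\Big),\qquad-1<r<1.\tag{4.2}$$
Orient its left half ($r\le0$) upwards and its right half downwards. At $0$ it is tangent to $X$. It meets the line $\operatorname{Re}z=0$ only at $z=\pm iRb$, so it avoids the cuts of $h$.

**Lemma 7.** Let $\omega(w)=\frac1{36}\min(|w|^2,|w|^4)$. For every $b\in(-1,1)$,
$$\operatorname{Re}G\le-\omega\ \text{ on }X_b,\qquad \operatorname{Re}G\ge\omega\ \text{ on }i\mathbb R .$$
Moreover, $|\operatorname{Re}w|\ge\frac13\min(1,|w|)$ on $X_b$, and the length of $X_b$ in any disc of radius $\delta$ is at most $12\delta$.

*Proof.* For $\operatorname{Re}\zeta>0$ use the parametrization
$$w+b=\frac{1+b}2\zeta-\frac{1-b}{2\zeta},\qquad S=\frac{1+b}2\zeta+\frac{1-b}{2\zeta}.$$
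Then $G$ is a Laurent polynomial in $\zeta$ with exponents between $-3$ and $3$. It behaves like $(\zeta-1)^4/4$ at $\zeta=1$. Its two extreme coefficients follow from $h-P_c\sim(\pm1-\kappa)z^3/6$ as $z\to\pm\infty$ and from (1.2). These facts determine it:
$$G=\frac{(\zeta-2+\zeta^{-1})^2}{24}\Big[(1+b)(2+b)\zeta+2(1-b^2)+(1-b)(2-b)\zeta^{-1}\Big].$$

The curve (4.2) corresponds to
$$\zeta=1+r\pm ir\sqrt{\frac{1+r}{1-r}},\qquad \zeta^{-1}=1-r\mp ir\sqrt{\frac{1-r}{1+r}}.$$
There $(\zeta-2+\zeta^{-1})^2=-4r^4/(1-r^2)$, and the bracket has real part $6(1+br)$. Hence
$$\operatorname{Re}G=-\frac{r^4(1+br)}{1-r^2}.$$
Both $1-r^2$ and $(1+br)^2$ are at most $2(1+br)$, so
$$|w|^2\le\frac{4r^2(1+br)}{1-r^2}.$$
This gives $\operatorname{Re}G\le-r^2|w|^2/4$. It also gives $|w|^2\le8r^2$ when $|r|\le\frac12$. Therefore $|r|\ge\frac13\min(1,|w|)$ and $\operatorname{Re}G\le-\omega$.

The length bound holds because $X_b$ meets each vertical line at most twice and each horizontal line at most four times.

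Now let $w=iq$ with $q>0$, and assume $b\ne0$. Write $S=S_1+iS_2$. From $S^2=1-q^2+2ibq$ we obtain
$$S_1S_2=bq,\qquad 1-S_1^2=q^2(1-b^2/S_1^2).$$
The second identity forces $|b|<S_1<1$. It then gives $1-S_1^2\ge q^2(S_1^2-b^2)$. Consequently
$$1-S_1\ge\frac{(1-b^2)q^2}{2(1+q^2)},\qquad 1-\frac{b^2}{S_1}\ge1-|b|\ge\frac{1-b^2}2 .$$
The function $\frac12(1-b^2)^2G'$ equals $(w+b)S$ minus its quadratic Taylor polynomial. That polynomial is real, with linear coefficient $1+b^2$. Thus
$$\frac d{dq}\operatorname{Re}G(iq)=-\operatorname{Im}G'(iq)=\frac{2q(1-S_1)(1-b^2/S_1)}{(1-b^2)^2}\ge\frac{q^3}{2(1+q^2)}.$$
Integration gives $\operatorname{Re}G(iq)\ge q^4/(8(1+q^2))\ge\omega$. The case $b=0$ follows by continuity, and $q<0$ by conjugation. ∎

## 5. Proof of Theorem 1

**Step 1: moving the contours.** In (2.2), move both $v$-contours to $z_0+i\mathbb R$. Their weights add up to $\psi_1-\psi_2=\chi$. Move the two $u$-contours to the two halves of $z_0+LX_b$. With the orientation of $X_b$, the left half carries $\psi_1$ and the right half carries $\psi_2$.

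The required left-to-right order is preserved. The final contours meet only at $z_0$, transversally, so $|v-u|^{-1}$ is locally integrable.

We check decay at infinity, with all parameters fixed. We have $\psi_1=O(e^{-\theta/2})$ to the left of $\Gamma_R$, and $\psi_2=O(e^{\theta/2})$ to the right of $\Gamma_L$. Each of the four weights is therefore bounded by a constant times $|\exp(\beta z^3/6+\gamma z^2+O(z))|$, with real $\beta,\gamma$. The coefficient of $-(\operatorname{Im}z)^2$ in the real part of the exponent is $\frac12\beta\operatorname{Re}z+\gamma$. For $t_j=t_c$, its values on the asymptotes of the new contours are as follows.

| Weight | $\beta$ | $\gamma$ | $\operatorname{Re}z$ | Coefficient |
|---|---|---|---|---|
| $\psi_2e^{P_2}$ | $1+\kappa$ | $t_c$ | $Lb$ | $t_c/(1-b)^2$ |
| $\psi_1e^{P_2}$ | $\kappa-1$ | $t_c$ | $Lb$ | $t_c/(1+b)^2$ |
| $\psi_2e^{-P_1}$ | $1-\kappa$ | $-t_c$ | $L(b+1)$ | $t_c/(1+b)$ |
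| $\psi_1e^{-P_1}$ | $-1-\kappa$ | $-t_c$ | $L(b-1)$ | $t_c/(1-b)$ |

All four are at least $t_c/4$. Since $t_j-t_c=t_c\varepsilon^2\rho_j/2$, they remain positive for large $N$, uniformly in $b$. In each case $\beta\operatorname{Re}z$ increases towards the original contour, and $|\operatorname{Re}z|\le|\operatorname{Im}z|/\sqrt3+O(1)$ in the swept region. So the weights have at least Gaussian decay there, which justifies the deformation.

**Step 2: rescaling.** Replace the integration variables by $z_0+\Lambda u$ and $z_0+\Lambda v$. By (1.4), for $z=z_0+\Lambda u$,
$$P_j(z)-P_j(z_0)=h(z)-h(z_0)+\Xi_j(u),\qquad \Xi_j(u)=-NG(\varepsilon u)+\tfrac12\rho_ju^2-\eta_ju .$$
For $t_2>t_1$ we have $p_{t_2-t_1}(x_2-x_1)=\frac1{2\pi i}\int_{z_0+i\mathbb R}e^{P_2-P_1}dz$. So the Gaussian term becomes exactly that of $K^{\rm P}$.

Define
$$\mathcal A(w,w')=\det\big((\chi e^h)(z_0+Lw'),\,(\psi e^{-h})(z_0+Lw)\big).$$
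The remaining part of $\widehat K$ is
$$\frac1{(2\pi i)^2}\int_{X_b/\varepsilon}du\int_{i\mathbb R}dv\;\mathcal A(\varepsilon u,\varepsilon v)\,\frac{e^{\Xi_2(v)-\Xi_1(u)}}{v-u}+\mathcal R,\tag{5.1}$$
where $\mathcal R$ accounts for replacing $\psi_1$ and $\psi_2$ by $\psi$ on the $u$-contour.

From now on all constants are independent of $b$. For large $N$, Lemma 7 gives
$$\operatorname{Re}\Xi_2(v)\le C-|v|^2,\qquad-\operatorname{Re}\Xi_1(u)\le C-|u|^2\tag{5.2}$$
on the respective contours. Also, since $1+y^2=(w-w_+)(w-w_-)/(1-b^2)$,
$$m\le1+|w-w_+|^{-1/2}+|w-w_-|^{-1/2}.\tag{5.3}$$

**Step 3: the term $\mathcal R$.** If $b=0$, then $\mathcal R=0$. Otherwise, the replacement affects only the arc of $z_0+LX_b$ from $-iR|b|$ through $z_0$ to $iR|b|$. For either sign of $b$, the difference is the integral over this arc with weight $\chi$. Since $\det(\chi(z'),\chi(z))/(z'-z)$ is entire, we may straighten the arc to the segment $[-iR|b|,iR|b|]$.

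On the segment $h\ge0$, so $\|\chi\|\le Cm$ by Lemma 6(a). Direct substitution gives $P_c(z_0)-h(z_0)=-N(2+b^2)/3$. Hence, on the segment,
$$\operatorname{Re}\big(-P_c(z)+P_c(z_0)-h(z_0)\big)\le N\Big(b^2(1-b^2)-\frac{2+b^2}3\Big)\le-\frac N3 .$$
Passing from $P_c$ to $P_1$ adds $O(N^{1/2})$, because $|w|\le1$ there.

In the $w$-plane the segment is at distance $|b|$ from $i\mathbb R$, and $\int m\,|dw|\le C|b|$ along it. For $|b|\le\frac12$ this holds because $m$ is bounded there, and for $|b|\ge\frac12$ it follows from (5.3). The $v$-integral is controlled by (5.2) and (5.3). Therefore
$$\mathcal R=O\big(\varepsilon^{-1}e^{-N/3+CN^{1/2}}\big).$$

**Step 4: the tails.** For $w\in X_b$ and $w'\in i\mathbb R$, Lemma 7 implies
$$|w-w'|\ge C^{-1}\min(1,|w|+|w'|).$$
By Lemma 6(a), (5.2) and (5.3), the integrand of (5.1) is at most $Ce^{-|u|^2-|v|^2}\widetilde m(\varepsilon u)\widetilde m(\varepsilon v)$, where
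$$\widetilde m(w)=1+|w|^{-1/2}+|w-w_+|^{-1/2}+|w-w_-|^{-1/2}.$$
The length bound in Lemma 7 gives $\int e^{-|w|^2/2}\widetilde m(w)\,|dw|\le C$ on both contours. So the region $\max(|u|,|v|)>\varepsilon^{-1/10}$ contributes $O\big(\varepsilon^{-2}\exp(-\frac12\varepsilon^{-1/5})\big)$.

**Step 5: the expansion.** If $|w|\le\frac12$, then $y=(w+b)/\sqrt{1-b^2}$ satisfies $|y\pm i|\ge\frac12$. Also $|\arg(1+y^2)|\le\pi/3$, because $S^2=(1-w/w_+)(1-w/w_-)$. Thus Lemma 6(b) applies. Since $R^{-3}=\frac14\sqrt{1-b^2}\,\varepsilon^4$, it gives
$$\mathcal A(w,w')=\sum_{j=0}^{n-1}\varepsilon^{4j}\mathcal A_j(w,w')+O(\varepsilon^{4n}),\qquad|w|,|w'|\le\tfrac12 .$$
The functions $\mathcal A_j$ are analytic, have $b$ as their only parameter, and are bounded uniformly in $b$. The leading one is
$$\mathcal A_0=\cos\frac{\arctan y-\arctan y'}2=1-\frac{1-b^2}8(w-w')^2+O\big((|w|+|w'|)^3\big).\tag{5.4}$$
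Since $\mathcal A(w,w)=\det B=1$, we have $\mathcal A_j(w,w)=0$ for $j\ge1$.

Let $D(u)=\varepsilon^{-4}G(\varepsilon u)-u^4/4$, so that $\Xi_j=\Theta_j-D$. The function
$$e^{D(u)-D(v)}\sum_{j<n}\varepsilon^{4j}\mathcal A_j(\varepsilon u,\varepsilon v)$$
is analytic and uniformly bounded for complex $|\varepsilon|\le\frac12(1+|u|+|v|)^{-5}$. For $|u|,|v|\le\varepsilon^{-1/10}$, Cauchy's estimate therefore yields
$$\mathcal A(\varepsilon u,\varepsilon v)e^{D(u)-D(v)}=1+\sum_{k=1}^{n-1}\varepsilon^kT_k(u,v)+O\big(\varepsilon^n(1+|u|+|v|)^{5n}\big).$$
Each $T_k$ is a polynomial of degree at most $5k$, with bounded coefficients, and it vanishes at $u=v$. Set $Q_k=T_k/(v-u)$. Formulas (4.1) and (5.4) give the stated $Q_1$ and $Q_2$.

In $|u|\le\varepsilon^{-1/10}$, the four arcs of $X_b/\varepsilon$ lie within angle $O(\varepsilon^{9/10})$ of the rays of $X$. So $e^{\Theta_2(v)-\Theta_1(u)}$ has uniform quartic exponential decay on the contours, and the remainder integrates to $O(\varepsilon^n)$.

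In each explicit term, deform the arcs to the rays, which does not cross $i\mathbb R$, and extend both contours to infinity. The error is smaller than every power of $\varepsilon$. This proves the expansion.

Finally, if $b=0$, then $G$ is even. The symmetry $\psi_1(-z)=\sigma_1\psi_2(z)$ gives $\mathcal A_j(-w,-w')=\mathcal A_j(w,w')$. So only even powers of $\varepsilon$ occur. ∎

## 6. Proof of Corollary 2

Let $\mathcal S$ be the given space-time set, and let $|\mathcal S|$ be its total length. To a bounded kernel $K$ on $\mathcal S$, associate the measure $\mathbb P_K$ on finite configurations with Janossy densities
$$j_n(z_1,\dots,z_n)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{\mathcal S^l}\det[K(z_i,z_j)]_{i,j\le n+l}\,dz_{n+1}\cdots dz_{n+l}.$$
When $K$ is a correlation kernel, $\mathbb P_K$ is the law of its process. For every bounded $K$, the first moment density of $\mathbb P_K$ is $K(z,z)$.

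Give measures the norm $\int2^{\#\text{points}}\,d|\mathbb P|$. By Hadamard's inequality, the part of $\mathbb P_K$ homogeneous of degree $d$ in $K$ has norm at most
$$(3|\mathcal S|\,\|K\|_\infty)^d\,d^{d/2}/d!.$$
So $K\mapsto\mathbb P_K$ is an entire map between Banach spaces.

Put $k_1=\frac14\mathcal I[(v^5-u^5)/(v-u)]$ and $k_2=\mathcal I[Q_2|_{b=0}]$. Theorem 1 gives
$$\widehat K-K^{\rm P}=b\varepsilon k_1+\varepsilon^2k_2+O\big(\varepsilon(|b|\varepsilon+\varepsilon^2)\big).$$
Hence
$$\mathbb P_{\widehat K}-\mathbb P_{K^{\rm P}}=b\varepsilon\,\mathbb M_1+\varepsilon^2\mathbb M_2+O\big(\varepsilon(|b|\varepsilon+\varepsilon^2)\big),$$
where $\mathbb M_j$ is a fixed measure with first moment density $k_j(z,z)$. This proves the upper bound.

For the lower bound it suffices to show that $\mathbb M_1$ and $\mathbb M_2$ are linearly independent. Write $k_j(\eta)=k_j(0,\eta;0,\eta)$, and define
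$$\mu_l=\frac1{2\pi i}\int_{i\mathbb R}v^le^{-v^4/4}dv,\qquad\nu_l=\frac1{2\pi i}\int_Xu^le^{u^4/4}du .$$
Evaluation along the rays shows that $\nu_l=0$ unless $l\equiv1\pmod4$, and that $\nu_1=-1/\sqrt\pi$. Integration by parts gives $\nu_5=-2\nu_1$ and $\mu_4=\mu_0>0$. The odd moments $\mu_l$ vanish. Therefore
$$k_1(0)=0,\qquad k_1'(0)=\frac{\nu_5\mu_0}4=\frac{\mu_0}{2\sqrt\pi}\ne0,$$
$$k_2(0)=\frac{\nu_1\mu_4+\nu_5\mu_0}{24}+\frac{\nu_1\mu_0}8=-\frac{\mu_0}{12\sqrt\pi}\ne0.$$
So the first moment densities are linearly independent near $\eta=0$. ∎

## 7. The threshold

### Proof of Theorem 3

Here $\alpha\to\infty$ and
$$\frac{s^2}{4\alpha}=\frac{\sqrt\lambda(1+\sqrt\lambda)\sigma^2}4\to c.$$
In particular $R=O(\alpha^{1/4})$. With $\xi_j-\sigma$ in place of $\xi_j$, we have exactly
$$(P_j+\theta/2)(\alpha z)=z^3/3+\tau_jz^2-\xi_jz.\tag{7.1}$$

Choose $\Gamma$ to follow the rays $\arg z=\pm\pi/3,\pm2\pi/3$ for $|z|\ge\alpha/2$. With $e_1,e_2$ the standard basis vectors, put
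$$\mathbf a=-Ye_2\,e^{P_2+\theta/2},\qquad\mathbf d=Ye_1\,e^{-P_1-\theta/2}.$$
Then $\mathbf a$ is analytic off $\Gamma_L$ and $\mathbf d$ is analytic off $\Gamma_R$. The jumps of $Y$ give
$$\Phi e^{P_2}=\begin{cases}\mathbf a&\text{on }\Gamma_R,\\ \mathbf a_+-\mathbf a_-&\text{on }\Gamma_L,\end{cases}\qquad \Phi e^{-P_1}=\begin{cases}\mathbf d_--\mathbf d_+&\text{on }\Gamma_R,\\ \mathbf d&\text{on }\Gamma_L.\end{cases}$$

Transform (2.2) in three steps.

1. Move the $v$-contour $\Gamma_R$ to the wedge of $\alpha\mathcal V$, and the $u$-contour $\Gamma_L$ to the wedge of $\alpha\mathcal U$.
2. By Cauchy's theorem, replace the $v$-integral over $\Gamma_L\cap\{|v|\le2\alpha\}$ by the clockwise integral over $|v|=2\alpha$, with weight $\mathbf a$. There is no residue at $v=u\in\Gamma_R$, because $\mathbf a(u)$ is parallel to $\Phi(u)$.
3. Now $|v|\ge2\alpha$ everywhere. Replace the $u$-integral over $\Gamma_R\cap\{|u|\le\alpha\}$ by the counterclockwise integral over $|u|=\alpha$, with weight $\mathbf d$.

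Rescale both variables by $\alpha$, which cancels the factor $\alpha$ on the left of (2.2). The contours become $\mathcal V$ and $\mathcal U$, together with the leftover rays
$$\{|v|\ge2,\ \arg v=\pm2\pi/3\},\qquad\{|u|\ge1,\ \arg u=\pm\pi/3\}.$$

By Lemma 6(c), $Y(\alpha z)\to e^{-c\sigma_3/z}$ uniformly for $|z|\ge1$. On the leftover rays the integrand has an extra factor $e^{-\theta(\alpha v)}$ or $e^{\theta(\alpha u)}$. Its modulus is at most $e^{-\alpha^3|v|^3/4}$ or $e^{-\alpha^3|u|^3/4}$. The denominator $v-u$ is bounded away from zero except near two transversal crossings, where its reciprocal is integrable. So the leftover rays contribute $o(1)$.

On $\mathcal U\times\mathcal V$, (7.1) gives
$$\det(\mathbf a(\alpha v),\mathbf d(\alpha u))=(1+o(1))\,e^{F_2(v)-F_1(u)}$$
uniformly. This proves the theorem, locally uniformly in $\tau_j,\xi_j$. ∎

### Proof of Theorem 4

By (1.3) and Theorem 1, statement 1 implies statement 2, which implies statement 3.

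Suppose statement 1 fails. Along a subsequence, $\lambda\to0$ and $\sqrt\lambda\sigma^2/4\to c<\infty$, and so $b\to-1$. Put $\ell=L/\alpha$ and $\gamma=(1-b)^2/(2-b)$, so that $\gamma\to4/3$. Let $(\tau_c,\xi_c)$ be the cusp in the original coordinates. Using $\alpha^3=2/(1+\kappa)$ and (1.2), we find
$$\frac{s^2}{4\alpha}=\frac{\gamma\ell^4}4,\qquad\tau_c=\gamma\ell,\qquad\sigma+\xi_c=-\frac{(1-b)(1-b+b^2)}{2-b}\ell^2,\qquad\frac\alpha\Lambda=\Big(\frac\gamma\ell\Big)^{1/4}.$$
In particular $\ell\to(3c)^{1/4}$. At $\rho=0$, the scaling (1.4) is $\xi=\xi_c+\alpha\eta/\Lambda$.

*Case $c=0$.* Here $\tau_c\to0$, $\sigma+\xi_c\to0$ and $\alpha/\Lambda\to\infty$. Densities are nonnegative, so Theorem 3 gives, for every $M>0$,
$$\liminf\int_{-1}^1\widehat K(0,\eta;0,\eta)\,d\eta\ge\int_{-M}^MK_{\rm Ai}(\xi,\xi)\,d\xi ,$$
where $K_{\rm Ai}$ is the Airy kernel. The right side is unbounded in $M$, so statement 3 fails.

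*Case $c>0$.* By Theorem 3, the rescaled density converges to a nondegenerate affine rescaling of the entire function $\mathcal D(\xi)=W_c(\tau,\xi;\tau,\xi)$, where $\tau=\lim\tau_c$. The Pearcey density is entire, and its defining integral bounds it by $Ce^{C|\eta|^{4/3}}$. So it suffices to show that $\mathcal D$ has order greater than $4/3$.

Differentiating under the integral gives $\mathcal D'=-I_+I_-$, where
$$I_\pm(\xi)=\frac1{2\pi i}\int_{\mathcal V}e^{z^3/3\pm\tau z^2-\xi z+c/z}\,dz .$$
Take $\xi=iq$ with $q\to+\infty$. The circle contributes $O(e^{2q})$. Move the wedge to the vertical line $z_*+i\mathbb R$, where $z_*=\sqrt{\xi+\tau^2}\mp\tau$. On this line $e^{c/z}=1+O(q^{-1/2})$. The polynomial part of the exponent at $z_*+ir$ equals its value at $z_*$ minus $\sqrt{\xi+\tau^2}\,r^2+ir^3/3$.

Since $\arg\sqrt{\xi+\tau^2}\to\pi/4$, the integral of the modulus is comparable to $|\mathrm{Ai}^{(\pm\tau)}(\xi)|$. Thus
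$$I_\pm(iq)=(1+o(1))\,\mathrm{Ai}^{(\pm\tau)}(iq)+O(e^{2q}),$$
and so
$$\log|\mathcal D'(iq)|\sim\frac{2\sqrt2}3\,q^{3/2}.$$
Hence $\mathcal D$ has order at least $3/2$, and statement 3 fails. ∎
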